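\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=24mm, bottom=25mm, left=23mm, right=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{\vspace{-0.9cm} Finding small dense subgraphs greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer, Sudakov and Tomon showed that if $2<s\leq d\leq n^{1-2/s}$, then average degree $d$ on $n$ vertices forces a subgraph with average degree at least $s$ and at most $nd^{-\frac{s}{s-2}}(\log d)^{O_s(1)}$ vertices. We give a short elementary proof of this theorem, and of their companion result on subgraphs of bounded order. The proof applies one greedy covering step repeatedly, and does not embed or count trees. It also finds the subgraph in deterministic polynomial time, which answers a question of the same authors.
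\end{abstract}

\section{Introduction}

How many vertices of a dense graph are needed to witness that it has a dense part? Following Feige and Wagner \cite{FW}, write $t(n,d,s)$ for the least $t$ such that, in any $n$-vertex graph of average degree at least $d$, some non-empty set of at most $t$ vertices induces average degree at least $s$. For $s=2$ the smallest witness is a shortest cycle, so this function generalizes the girth. For $s>2$, random graphs give $t(n,d,s)=\Omega_s(nd^{-\frac{s}{s-2}})$, and Feige and Wagner conjectured that this is the truth up to a power of $\log n$. Janzer, Sudakov and Tomon \cite{JST} proved the conjecture in the following stronger form. (All logarithms in this paper are to base $2$.)

\begin{theorem}[Janzer--Sudakov--Tomon \cite{JST}]\label{thm:polylog}
For each real $s>2$ there exists $C=C(s)$ such that
$$t(n,d,s)\leq nd^{-\frac{s}{s-2}}(\log d)^C\qquad\text{whenever } s\leq d\leq n^{\frac{s-2}{s}}.$$
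\end{theorem}

They also showed that a bounded number of vertices is enough once $d$ lies polynomially above this range. This had been conjectured by Verstra\"ete, and proved for integer $s$ by Jiang and Newman \cite{JN}.

\begin{theorem}[Janzer--Sudakov--Tomon \cite{JST}]\label{thm:bounded}
For all real $s>2$ and $\eps>0$ there exists $T=T(s,\eps)$ such that $t(n,n^{1-\frac{2}{s}+\eps},s)\leq T$ when $n$ is sufficiently large.
\end{theorem}

The argument in \cite{JST} counts copies of a large tree, taken from the family of balanced caterpillars of Bukh and Conlon \cite{BC}. The tree embedding theorem of Friedman and Pippenger \cite{FP}, applied to a random subgraph, supplies many copies. Many of these share their leaves, and a second count shows that their union is either dense or large. In the latter case, balancedness makes a suitable part of the union dense.

We are not aware of another proof of Theorem \ref{thm:polylog}, although it has recently been extended in two directions. Kuang and Wang \cite{KW} obtained a hypergraph version by reducing it to the graph case. For even $s$, Hunter, Janzer, Janzer and Sudakov \cite{HJJS} used random walks and sunflowers to find a subgraph of \emph{minimum} degree at least $s$, with a power of $\log n$ in place of the power of $\log d$.

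Here we give a direct proof, which uses nothing beyond Euler tours and the pigeonhole principle. Both theorems follow from the next statement by choosing $b/a$ slightly larger than $s/2$.

\begin{theorem}\label{thm:main}
Let $a<b$ be positive integers, let $\rho=b/a$ and let $d\geq 8\cdot 4^{\rho}b^3$. If $G$ has $n$ vertices and average degree at least $d$, then some non-empty subgraph of $G$ has average degree at least $2(b-1)/a$ and order at most
$$2b^3+bn\left(\frac{32b^3}{d}\right)^{\frac{\rho}{\rho-1}}.$$
\end{theorem}

It was asked in \cite{JST} whether a subgraph as in Theorem \ref{thm:polylog} can be found in polynomial time. Our proof gives such an algorithm; see Section \ref{sec:algorithm}.

The closest earlier method is the densest $k$-subgraph algorithm of Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan \cite{BCCFV}. They follow a vertex set along a caterpillar, either intersecting it with the neighbourhood of a leaf or replacing it by its own neighbourhood, in an order determined by fractional parts. We borrow these two moves and their order, with a greedily chosen set in the role of each leaf. From \cite{JST} we borrow the idea of overshooting the target density by about $1/\log d$ in order to pay for the leaves. What we add is the notion of the \emph{price} of a set, computed with fresh edges at each move. It makes overlaps between vertices harmless, and this is why no embedding theorem or counting is needed.

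\section{Small dense subgraphs}

We begin with a sketch of the proof of Theorem \ref{thm:main}. Imagine paying $\rho$ for each vertex of a subgraph and receiving $1$ for each edge. We would like to buy a small subgraph almost for free.

At first, every vertex has price $\rho$. Suppose that we hold a set $U$ of vertices of price $x$. We can buy a small set $K$ once and for all, and keep only the vertices of $U$ with a neighbour in $K$. The set shrinks and the price drops to $x-1$. Alternatively, we can pass to the neighbourhood of $U$, whose vertices have price $x+\rho-1$. Either way the price goes down by $1$ modulo $\rho$, so it can be brought to zero in $b=a\rho$ moves. We make the second move only when $x<1$, and it has to compensate for the shrinking caused by the first. It does so unless the neighbourhood of $U$ is small. But then a small set $K$ covers many vertices of $U$, these have negative price, and we finish early.

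\subsection{Preliminaries}

The first lemma reserves a separate supply of edges for each move.

\begin{lemma}\label{lem:split}
Let $b$ and $D$ be positive integers, and let $G$ have average degree at least $4bD$. Then $G$ has edge-disjoint subgraphs $G_1,\dots,G_b$ on a common non-empty vertex set $V$, each of which can be oriented so that all out-degrees equal $D$.
\end{lemma}

\begin{proof}
A smallest non-empty subgraph $F$ with $e(F)\geq 2bD\cdot v(F)$ has minimum degree at least $2bD$. Let $V=V(F)$. Join an auxiliary vertex to the vertices of odd degree in $F$, orient each component along an Euler tour, and remove the auxiliary vertex. Now each $v\in V$ has at least $\lfloor \deg_F(v)/2\rfloor\geq bD$ out-edges. Give $D$ of them to each $G_i$.
\end{proof}

The second lemma is the usual greedy bound for covering.

\begin{lemma}\label{lem:cover}
Let $k$ and $D$ be positive integers. In an oriented graph with all out-degrees equal to $D$, let $U$ be a non-empty vertex set and let $N$ be the set of all out-neighbours of vertices of $U$. Then there is a set $K$ of at most $k$ vertices such that at least $|U|\min\big\{\frac{1}{2},\frac{kD}{2|N|}\big\}$ vertices of $U$ have an out-neighbour in $K$.
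\end{lemma}

\begin{proof}
Start with $K=\emptyset$, and call a vertex covered if it has an out-neighbour in $K$. While less than half of $U$ is covered, the uncovered vertices of $U$ send at least $D|U|/2$ edges to $N$. Hence we can cover at least $\frac{D|U|}{2|N|}$ more of them by adding one vertex to $K$. Stop when $|K|=k$ or at least half of $U$ is covered.
\end{proof}

\subsection{Cheap sets}

Throughout this subsection, we fix positive integers $a<b$, $k$ and $D$, and edge-disjoint oriented graphs $G_1,\dots,G_b$ on $V$ as in Lemma \ref{lem:split}. Let $\rho=b/a$, and for a graph $H$ let
$$\cost(H)=\rho\, v(H)-e(H).$$

\begin{definition}
Let $0\leq i\leq b$. A set $U\subset V$ has \emph{price $x$ at time $i$} if for every $S\subset U$ there is a graph $H$ with $S\subset V(H)\subset V$ and $E(H)\subset E(G_1)\cup\dots\cup E(G_i)$ such that
$$\cost(H)\leq x|S|+i\rho k\qquad\text{and}\qquad v(H)\leq (i+1)|S|+ik.$$
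We call $H$ a \emph{witness} for $S$.
\end{definition}

A set which has price $x$ also has every larger price. Taking edgeless witnesses, we see that $V$ has price $\rho$ at time $0$. The next lemma describes the two moves.

\begin{lemma}\label{lem:moves}
Suppose that $U$ has price $x\geq 0$ at time $i<b$, and take out-neighbours in $G_{i+1}$.
\begin{enumerate}
\item[(a)] If $K\subset V$ and $|K|\leq k$, then the set $W$ of vertices of $U$ with an out-neighbour in $K$ has price $x-1$ at time $i+1$.
\item[(b)] The set $N$ of all out-neighbours of vertices of $U$ has price $x+\rho-1$ at time $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S\subset W$, and take a witness for $S$ at time $i$. Add to it the set $K$ and, for each $v\in S$, one edge of $G_{i+1}$ from $v$ to $K$. These edges are new, and they are distinct because their tails are. So the order grows by at most $k$ and the cost by at most $\rho k-|S|$, as required.

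(b) Let $S\subset N$. For each $v\in S$, choose one edge of $G_{i+1}$ from $U$ to $v$. These edges are distinct because their heads are, and their tails form a set $S'\subset U$ with $|S'|\leq |S|$. Take a witness for $S'$ at time $i$, and add to it the set $S$ and the chosen edges, all of which are new. The resulting graph has at most $(i+2)|S|+ik$ vertices. As $x\geq 0$, its cost is at most
\[
x|S'|+i\rho k+(\rho-1)|S|\leq (x+\rho-1)|S|+i\rho k.\qedhere
\]
\end{proof}

Note that the added vertices may already belong to the witness; this only lowers its order and its cost. We now come to the main step, which produces a large set of price zero.

\begin{lemma}\label{lem:free}
Let $m=|V|$ and $p=\frac{kD}{2m}$. If $p\leq \frac12$, then some set of at least $p^{\rho}m/2$ vertices has price $0$ at some time $i\leq b$.
\end{lemma}

\begin{proof}
Define
$$x_0=\rho,\qquad x_{i+1}=\begin{cases}x_i-1&\text{if }x_i\geq 1,\\ x_i+\rho-1&\text{if }x_i<1.\end{cases}$$
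For every $i\geq 1$ we have $0\leq x_i<\rho$, and $x_i+i$ is an integer multiple of $\rho$. Since $b=a\rho$, it follows that $x_b=0$.

Suppose that the lemma is false. For $i=0,\dots,b$, we construct a set $U_i$ which has price $x_i$ at time $i$ and satisfies
$$|U_i|\geq p^{\rho-x_i}m.$$
Then $U_b$ gives a contradiction. Start with $U_0=V$. Given $U_i$ with $i<b$, let $N$ be its set of out-neighbours in $G_{i+1}$. By Lemmas \ref{lem:cover} and \ref{lem:moves}(a), there is a set $W$ of price $x_i-1$ at time $i+1$ with
\begin{equation}\label{eq:cover}
\frac{|W|}{|U_i|}\geq \min\left\{\frac12,\frac{pm}{|N|}\right\}.
\end{equation}
The right-hand side is at least $p$, so if $x_i\geq 1$, then we can take $U_{i+1}=W$.

If $x_i<1$, then $W$ has price $0$, so $|W|<p^{\rho}m/2$ by our assumption. Thus $|W|/|U_i|<p^{x_i}/2\leq 1/2$, and \eqref{eq:cover} forces $pm/|N|<p^{x_i}$. This means that
$$|N|>p^{1-x_i}m=p^{\rho-x_{i+1}}m,$$
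so by Lemma \ref{lem:moves}(b) we can take $U_{i+1}=N$.
\end{proof}

\subsection{Completing the proofs}

It remains to choose $k$ so that the set of price zero is large enough to pay for the sets $K$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=\lfloor \frac{d}{4b}\rfloor$, so that $D\geq \frac{d}{8b}\geq 4^{\rho}b^2$. Apply Lemma \ref{lem:split} and let $m=|V|\leq n$. Since $G_1$ has $Dm$ edges, we have $m>2D$. Set
$$q=\left(\frac{4b^2}{D}\right)^{\frac{1}{\rho-1}}\leq\frac14,\qquad k=\left\lceil\frac{2qm}{D}\right\rceil,\qquad p=\frac{kD}{2m}.$$
Then $q\leq p\leq q+\frac{D}{2m}\leq \frac12$ and $p^{\rho}m/2=p^{\rho-1}kD/4\geq b^2k$. By Lemma \ref{lem:free}, some set of at least $b^2k$ vertices has price $0$ at a time $i\leq b$. Let $H$ be a witness for a subset of size exactly $b^2k$. As $v(H)\geq b^2k$, we get
$$\rho\, v(H)-e(H)\leq b\rho k=\frac{b^2k}{a}\leq\frac{v(H)}{a},$$
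so $H$ has average degree at least $2(b-1)/a$. Moreover, using $b\geq 2$,
$$v(H)\leq (b+1)b^2k+bk\leq 2b^3k\leq 2b^3+\frac{4b^3qm}{D}=2b^3+bm\left(\frac{4b^2}{D}\right)^{\frac{\rho}{\rho-1}}.$$
The theorem follows because $m\leq n$ and $4b^2/D\leq 32b^3/d$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:polylog} and \ref{thm:bounded}]
Write $\alpha=\frac{s}{s-2}$ and $c=\frac{8}{(s-2)^2}$. Given a positive integer $a$, let $b=\lceil sa/2\rceil+1$ and $\rho=b/a$. Then $2(b-1)/a\geq s$ and $\frac s2<\rho<\frac s2+\frac2a$. For $y\geq \frac s2$, the derivative of $\frac{y}{y-1}$ lies between $-c/2$ and $0$, so $\alpha-\frac ca\leq\frac{\rho}{\rho-1}\leq\alpha$. Hence Theorem \ref{thm:main} gives
\begin{equation}\label{eq:final}
t(n,d,s)\leq 2b^3+b(32b^3)^{\alpha}\cdot nd^{-\alpha+c/a}\qquad\text{whenever } d\geq 2^{s+7}b^3.
\end{equation}

For Theorem \ref{thm:polylog}, take $a=\lceil\log d\rceil$. Then $b=O_s(\log d)$ and $d^{c/a}\leq 2^c$, while $nd^{-\alpha}\geq 1$ by hypothesis. So there is $d_0=d_0(s)$ such that for $d\geq d_0$ the bound \eqref{eq:final} applies and yields
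$$t(n,d,s)\leq nd^{-\alpha}(\log d)^{3\alpha+2}.$$
For $s\leq d<d_0$ we can use the whole graph: since $\log d\geq\log s>1$, we have $n\leq nd^{-\alpha}(\log d)^C$ when $C$ is large in terms of $s$.

For Theorem \ref{thm:bounded}, take $a=\lceil c/\eps\rceil$ and $d=n^{1/\alpha+\eps}$. We may assume that $d\leq n$, as otherwise there is no graph to consider. Then $nd^{-\alpha+c/a}\leq n^{-\alpha\eps}\cdot n^{\eps}\leq 1$. Now $b$ depends only on $s$ and $\eps$, so \eqref{eq:final} applies for large $n$ and we can take $T=2b^3+b(32b^3)^{\alpha}$.
\end{proof}

\section{Concluding remarks}

\subsection{The algorithm}\label{sec:algorithm}

Given $G$, $a$ and $b$, the subgraph in Theorem \ref{thm:main} can be found deterministically in polynomial time. We may take $d$ to be the average degree of $G$, so $b\leq d\leq n$. Lemma \ref{lem:split} only needs a subgraph of minimum degree at least $2bD$, which we get by repeatedly deleting vertices of smaller degree, together with Euler tours. The number $k$ is the least positive integer with $(\frac{kD}{2m})^{b-a}\geq(\frac{4b^2}{D})^a$.

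Next, we compute $U_0,U_1,\dots$ as in Lemma \ref{lem:free}, running the greedy procedure of Lemma \ref{lem:cover} at most $b$ times. We stop as soon as $x_i\leq 1$ and $|W|\geq b^2k$. The proof of Lemma \ref{lem:free} shows that this happens, because $b^2k\leq p^{\rho}m/2$. Finally, we choose $b^2k$ vertices of $W$ and build their witness by retracing the moves as in Lemma \ref{lem:moves}.

\subsection{The logarithmic factor}

For large $d$, the proof gives Theorem \ref{thm:polylog} with $C=2+\frac{3s}{s-2}$, and we have not tried to optimize this exponent. Apart from constants depending on $s$, all the losses are powers of the number of moves. As observed in \cite{JST}, some logarithmic correction is necessary when $d$ is of order $n^{\frac{s-2}{s}}$. Our argument does not decide whether it can be dropped when $d$ is polynomially smaller.

\end{document}
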